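\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bydef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}
\title{Transversality of the primary pulse of the fifth-order KdV equation\\ at every speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the primary homoclinic orbit of $u''''+Pu''+u=u^2$ is transverse for every $P<2$. Buffoni, Champneys and Toland (1996) established this for $P$ up to slightly above $-2$, and followed the orbit numerically to $P=2$. As a consequence, horseshoes and infinitely many multi-pulses exist throughout the saddle-focus range $-2<P<2$. These results extend to all polynomial nonlinearities with nonnegative coefficients, and for pure powers the primary orbit is the unique ground state. Finally, we find the exact exponential rate at which the orbit approaches degeneracy at the Hamiltonian--Hopf bifurcation $P=2$.
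\end{abstract}

\section{Introduction}\label{sec:intro}

Localized structures with oscillating tails appear in fluid mechanics, elasticity and optics. Surface tension allows a solitary water wave to carry decaying ripples on both sides \cite{Kawahara,BGT}. A long strut on a softening foundation buckles over a short part of its length \cite{HBT}. Optical waveguides with quartic dispersion support pulses that lock together through their tails \cite{ParkerAceves}. In all three settings, one would like to know whether the basic structure is robust and whether copies of it can be assembled into larger ones. A common model is
\begin{equation}\label{ODE}\tag{ODE}
u''''+Pu''+u=g(u),\qquad x\in\R,\quad P<2,
\end{equation}
with $g(u)=u^2$ for water waves and struts, and $g(u)=u^3$ in optics. For instance, $w=c\,u(c^{1/4}(x-ct))$ solves the fifth-order KdV equation $w_t+(w^2)_x+\alpha w_{xxx}-w_{xxxxx}=0$ exactly when $u$ solves \eqref{ODE} with $g(u)=u^2$ and $P=-\alpha/\sqrt c$. We call a nonzero solution $u\in H^2(\R)$ a \emph{pulse}. Equation \eqref{ODE} is a Hamiltonian system in $\R^4$, and pulses are its orbits homoclinic to the origin. A pulse is \emph{transverse} if the stable and unstable manifolds of the origin cross transversally along it within the zero energy level. For $|P|<2$ the origin is a saddle-focus, and Devaney \cite{Devaney} showed that one transverse pulse then forces chaotic dynamics.

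The quadratic case has been studied in depth. For $P\le-2$ the pulse is unique up to translation and transverse, by work of Amick and Toland \cite{AT} and of Buffoni, Champneys and Toland \cite{BCT}. Transversality persists on a small interval to the right of $-2$. Numerical continuation in \cite{BCT} suggests that this \emph{primary} pulse continues all the way to $P=2$, but it changes sign once $P>-2$, and the maximum principle is lost. Buffoni proved that a pulse exists for every $P<2$ \cite{Buffoni96} and, building on \cite{CT}, that infinitely many exist for $-2<P\le0$ \cite{Buffoni95}. Buffoni and S\'er\'e \cite{BS} obtained chaos under a nondegeneracy condition that is weaker than transversality but must still be checked. Near $P=2$ there are small symmetric pulses \cite{IP}, and the splitting of the manifolds is exponentially small. Asymptotic descriptions of such splittings involve a Stokes constant that is evaluated numerically \cite{YA,GG}. Rigorous computation can treat individual parameter values \cite{CLN}, but it becomes increasingly hard near a bifurcation of this kind; see the discussion of a related equation in \cite{BBLM}. To our knowledge, neither transversality nor chaos has been proved for all $P\in(-2,2)$. Transversality, or the equivalent spectral condition, remains a hypothesis in the stability theory of multi-pulses \cite{Sandstede,CP,ParkerAceves}.

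We settle this problem for every nonlinearity of the form
\begin{equation}\label{eq:g}
g(u)=\sum_{j=2}^m a_ju^j,\qquad a_j\ge0\ \text{ and not all zero}.
\end{equation}
Write $G(u)=\int_0^ug$. A \emph{ground state} is a pulse that minimizes, among all pulses, the action
\[
J(u)\bydef\int_\R\Big(\tfrac12(u''^2-Pu'^2+u^2)-G(u)\Big)dx .
\]

\begin{thm}\label{thm:main}
Let $P<2$ and let $g$ be as in \eqref{eq:g}. Then \eqref{ODE} has exactly one pulse $u$ with nonnegative Fourier transform. It is even, depends analytically on $P$, and has the following properties.
\begin{itemize}
\item The operator $L=\partial_x^4+P\partial_x^2+1-g'(u)$ on $L^2(\R)$ has exactly one negative eigenvalue, counted with multiplicity, and its kernel is spanned by $u'$.
\item The pulse $u$ is transverse.
\item If $g(u)=u^m$, the ground states are exactly the translates of $u$ and, for odd $m$, their negatives.
\end{itemize}
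\end{thm}

For $g(u)=u^2$, this is the continuation of the pulse of \cite{AT,BCT}. That branch therefore has no fold and no bifurcation point in $P<2$.

\begin{cor}\label{cor:chaos}
Let $-2<P<2$ and let $g$ be as in \eqref{eq:g}. For every $n\ge2$, the zero energy level of \eqref{ODE} contains a suspended horseshoe on $n$ symbols, and there are infinitely many $n$-pulses, that is, homoclinic orbits making $n$ excursions along $u$. In particular, the flow has positive topological entropy on a compact invariant set.
\end{cor}

The plan of the proof has a parallel in the work of Church, Constantineau and Lessard \cite{CCL} on two-cycles of an integrodifference equation. They treat a convolution equation and a reversible system in $\R^4$ as two descriptions of one problem, both for the solution and for its linearization. They then cut the connecting orbit at the fixed set of the reversor, so that only half of it has to be controlled. We use such a correspondence in the opposite direction, and in the frequency variable. On the convolution side all terms are positive, and this controls odd perturbations of the pulse. On the differential side the problem is local, and cutting the orbit in half transfers this control to even perturbations.

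Positivity of the Fourier transform was used in the spectral theory of solitary waves by Albert \cite{Albert}. His criterion also requires total positivity of order two, which for $g(u)=u^2$ means that the transform is log-concave. This fails near $P=2$, where the transform has two sharp peaks. We also use the Fourier rearrangement and phase retrieval arguments of Lenzmann and Sok \cite{LS}; see also \cite{BLS}. Our identity \eqref{eq:squares} can be read as a second variation of their phase retrieval argument.

The same identity is precise enough to resolve exponentially small effects. With $u$ and $L$ as in Theorem~\ref{thm:main}, define
\[
\lambda(P)\bydef\inf\big\{\langle L\psi,\psi\rangle:\ \psi\in H^2(\R)\text{ odd},\ \norm{\psi}_2=1,\ \langle\psi,u'\rangle=0\big\}.
\]
This gap measures how far the pulse is from a symmetry-breaking tangency of the invariant manifolds.

\begin{thm}\label{thm:rate}
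For $g(u)=u^2$, we have $\displaystyle\lim_{P\uparrow2}\sqrt{2-P}\,\log\lambda(P)=-\pi$.
\end{thm}

The exponent agrees with the one that exponential asymptotics gives for the splitting \cite{YA,GG}. The lower bound requires no assumption on a Stokes constant.

\subsection{Overview of the paper}
Section~\ref{sec:reduction} introduces the convolution equation and reduces transversality to a statement about odd functions. Section~\ref{sec:fourier} proves that statement. In Section~\ref{sec:construction}, we construct the pulse by continuation and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:chaos}. Theorem~\ref{thm:rate} is proved in Section~\ref{sec:gap}, and Section~\ref{sec:future} lists some remaining questions.

\subsection{Reproducibility}
No step relies on numerical computation. Apart from textbook material, we use three results from the literature. They are stated as Theorems~\ref{thm:BCT}, \ref{thm:Devaney} and \ref{thm:Sobolev}.

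\section{Analyzing transversality through a symmetry-reduced linearization}\label{sec:reduction}

In this section, we rewrite \eqref{ODE} as a convolution equation and single out its positive solutions. We then use reversibility to show that transversality can be decided on odd perturbations alone.

Throughout, $P<2$ and $g$ satisfies \eqref{eq:g}. Functions of $x$ are real-valued, and $c,C$ denote positive constants that may change from line to line. Since
\[
p(k)\bydef k^4-Pk^2+1=(k^2-1)^2+(2-P)k^2\ge c(1+k^4),
\]
the formula $\norm{w}_P^2\bydef\int(w''^2-Pw'^2+w^2)$ defines an equivalent norm on $H^2=H^2(\R)$, and the origin is a hyperbolic equilibrium. A pulse belongs to every $H^n$ by bootstrapping. It therefore lies on the stable and unstable manifolds of the origin, and decays exponentially with all its derivatives. Multiplying \eqref{ODE} by $u$ gives
\begin{equation}\label{eq:nehari}
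\norm{u}_P^2=\sum_ja_j\int u^{j+1}.
\end{equation}

\subsection{An equivalent convolution equation}
We normalize the Fourier transform by $w(x)=\int\hat w(k)e^{ikx}dk$, so that $\widehat{vw}=\hat v*\hat w$. Let
\[
\Gamma_j\bydef\{(k_0,\dots,k_j)\in\R^{j+1}:k_0+\dots+k_j=0\},
\]
with the measure $dk_1\cdots dk_j$, which is invariant under permutations of all $j+1$ variables. For $w_0,\dots,w_j\in H^2$, the transforms lie in $L^1\cap L^2$ and
\begin{equation}\label{eq:product}
\int_\R w_0\cdots w_j\,dx=2\pi\int_{\Gamma_j}\hat w_0(k_0)\cdots\hat w_j(k_j).
\end{equation}
A function $u\in H^2$ solves \eqref{ODE} if and only if $U=\hat u$ solves
\begin{equation}\label{CE}\tag{CE}
p\,U=\sum_{j=2}^ma_jU^{*j},
\end{equation}
where $U^{*j}$ denotes the convolution of $j$ copies of $U$.

\begin{dfn}
A pulse $u$ is \emph{primary} if $U=\hat u$ is real and nonnegative.
\end{dfn}

\begin{lem}\label{lem:positive}
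A primary pulse is even, and $U(k)>0$ for every $k$. Moreover, $u(0)=\norm{u}_\infty$, $u''(0)<0$, and $\int u^{j+1}>0$ for all $j\ge1$.
\end{lem}
\begin{proof}
Both $u$ and $U$ are real, so both are even. The set $S=\{U>0\}$ is open, symmetric and nonempty. Choose $j$ with $a_j>0$. By \eqref{CE}, any sum of $j$ elements of $S$ lies in $S$. By iteration, so does any sum of $2l+1$ elements, whenever $l$ is a multiple of $j-1$. Suppose $(k_*-\delta,k_*+\delta)\subset S$. Adding $l+1$ elements of this interval and $l$ elements of its negative shows that $S$ contains the interval of radius $(2l+1)\delta$ about $k_*$. Hence $S=\R$. The other claims follow from $|u(x)|\le\int U=u(0)$, from $u''(0)=-\int k^2U$, and from \eqref{eq:product}.
\end{proof}

\subsection{Invariant manifolds, the reversor, and a half-line criterion}
In the canonical variables $(u,u';u'''+Pu',-u'')$, equation \eqref{ODE} has the Hamiltonian
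\[
\cH=u'u'''-\tfrac12u''^2+\tfrac P2u'^2+\tfrac12u^2-G(u).
\]
It is reversible under $R(u,u',u'',u''')=(u,-u',u'',-u''')$, and an even pulse meets the fixed set of $R$ at $x=0$. The manifolds $W^s$ and $W^u$ of the origin are two-dimensional. They lie in $\{\cH=0\}$, which is a three-dimensional manifold near any point of a pulse. Their common tangent vectors at such a point are the initial data of the solutions of $L\phi=0$ that decay at both ends. Consequently,
\begin{equation}\label{eq:transverse}
u\text{ is transverse}\iff\ker L=\R u'.
\end{equation}

Denote the quadratic form of $L$ by
\[
Q(\phi)=Q_u(\phi)\bydef\norm{\phi}_P^2-\int g'(u)\phi^2,\qquad\phi\in H^2.
\]
Its \emph{Morse index} is the largest dimension of a subspace on which it is negative definite. The essential spectrum of $L$ is $[\min p,\infty)$, so this index counts the negative eigenvalues of $L$. Let $X$ be the space of even functions in $H^2$, and let $X_0\bydef\{\phi\in X:\phi(0)=0\}$.

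\begin{thm}\label{thm:half}
Let $u$ be an even pulse satisfying
\[
\begin{split}
&H.1\quad u''(0)\ne0\ \text{ and }\ Q(u)<0,\\
&H.2\quad Q(\psi)\ge0\ \text{ for all odd }\psi\in H^2,\text{ with equality only if }\psi\in\R u'.
\end{split}
\]
Then $Q$ is coercive on $X_0$, its Morse index is one, and $\ker L=\R u'$.
\end{thm}
\begin{proof}
Let $\phi\in X_0$. Since $\phi$ is even and $C^1$, we have $\phi(0)=\phi'(0)=0$. We may therefore cut $\phi$ at $x=0$ and change the sign of one half. The result $\psi=\sgn(x)\phi$ is odd, belongs to $H^2$, and satisfies $Q(\psi)=Q(\phi)$. By $H.2$, $Q(\phi)\ge0$. If $Q(\phi)=0$, then $\psi=bu'$ for some $b\in\R$, and $0=\psi'(0)=bu''(0)$ forces $\phi=0$. Thus $Q$ is positive on $X_0\setminus\{0\}$.

If $Q$ were not coercive on $X_0$, there would be $\phi_n\in X_0$ with $\norm{\phi_n}_P=1$, $Q(\phi_n)\to0$ and $\phi_n\rightharpoonup\phi\in X_0$. As $g'(u)$ vanishes at infinity, $\int g'(u)\phi^2=1$. Then $\phi\neq0$ and $Q(\phi)\le0$, which is impossible.

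The space $X_0$ has codimension one in $X$. Hence there is no two-dimensional subspace of $X$ on which $Q\le0$, and by $H.1$ the Morse index on $X$ is one. If $\phi\in X\setminus\{0\}$ satisfied $L\phi=0$, then $\phi$ and $u$ would be independent and $Q(su+t\phi)=s^2Q(u)\le0$ for all $s,t$. So $L$ has no even kernel. Since $L$ preserves parity, $H.2$ completes the proof.
\end{proof}

\section{Fourier methods for the symmetry-reduced problem}\label{sec:fourier}

We now verify the hypotheses of Theorem~\ref{thm:half} for every primary pulse. An odd perturbation of $u$ changes only the phase of $U$ to first order, and \eqref{CE} turns the cost of this change into a sum of squares.

\begin{lem}\label{lem:squares}
Let $u$ be a primary pulse and let $\psi\in H^2$ be odd. Write $\hat\psi=iUh$, so that $h$ is real, odd and locally square integrable. Then
\begin{equation}\label{eq:squares}
Q(\psi)=2\pi\sum_{j:\,a_j>0}\frac{a_j}{j+1}\int_{\Gamma_j}\big(h(k_0)+\dots+h(k_j)\big)^2\,U(k_0)\cdots U(k_j).
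\end{equation}
\end{lem}
\begin{proof}
The function $h$ is well defined because $U$ is continuous and positive. Let $\mu_j$ be the measure on $\Gamma_j$ with density $U(k_0)\cdots U(k_j)$. By \eqref{CE} and the evenness of $U$,
\[
\norm{\psi}_P^2=2\pi\int pU^2h^2=2\pi\sum_ja_j\int h^2\,U\,U^{*j}=2\pi\sum_ja_j\int h(k_0)^2d\mu_j .
\]
In particular, each $h(k_i)$ belongs to $L^2(\mu_j)$ when $a_j>0$. By \eqref{eq:product} and $i^2=-1$,
\[
-\int g'(u)\psi^2=-\sum_jja_j\int u^{j-1}\psi^2=2\pi\sum_jja_j\int h(k_0)h(k_1)\,d\mu_j .
\]
Finally, $\mu_j$ is invariant under permutations, so
\[
\frac1{j+1}\int\Big(\sum_{i=0}^jh(k_i)\Big)^2d\mu_j=\int h(k_0)^2d\mu_j+j\int h(k_0)h(k_1)\,d\mu_j .
\]
Combining the three formulas gives \eqref{eq:squares}.
\end{proof}

\begin{thm}\label{thm:nondeg}
Every primary pulse satisfies $H.1$ and $H.2$. In particular, the conclusions of Theorem~\ref{thm:half} hold for it, and it is transverse.
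\end{thm}
\begin{proof}
By \eqref{eq:nehari}, every pulse satisfies
\begin{equation}\label{eq:Quu}
Q_u(u)=-\sum_j(j-1)a_j\int u^{j+1}.
\end{equation}
So $H.1$ follows from Lemma~\ref{lem:positive}. Lemma~\ref{lem:squares} gives $Q(\psi)\ge0$ for odd $\psi$. If $Q(\psi)=0$, then for some $j\ge2$,
\[
h(k_1)+\dots+h(k_j)=h(k_1+\dots+k_j)\qquad\text{almost everywhere in }\R^j .
\]
Applying $\partial_{k_1}\partial_{k_2}$ in the sense of distributions yields $h''=0$. As $h$ is odd, $h(k)=bk$ for some $b\in\R$, which means $\psi=bu'$. This proves $H.2$, and transversality follows from \eqref{eq:transverse}.
\end{proof}

\section{Construction and uniqueness of the primary pulse}\label{sec:construction}

In this section, we show that the number of primary pulses does not depend on the parameters, and we count them at a point where the answer is known. Fix $m$, and let $\tau=(P,a_2,\dots,a_m)$ range over the convex set
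\[
\cP\bydef\big\{\tau:\ P<2,\ a_j\ge0,\ \textstyle\sum_ja_j>0\big\}.
\]
We write $J_\tau$ for the corresponding action. Its nonzero critical points on $X$ are the even pulses. Following \cite{LS}, define the rearrangement $w^\sharp\in X$ of $w\in H^2$ by $\widehat{w^\sharp}=|\hat w|$. The map $w\mapsto w^\sharp$ is continuous on $H^2$. By Plancherel's theorem and \eqref{eq:product},
\begin{equation}\label{eq:sharp}
\norm{w^\sharp}_P=\norm{w}_P,\qquad\int w^{j+1}\le\int(w^\sharp)^{j+1},\qquad J_\tau(w^\sharp)\le J_\tau(w)\quad(\tau\in\cP).
\end{equation}

\subsection{Local continuation}
Positivity of the Fourier transform is not an open condition in $H^2$, so its persistence needs an argument.

\begin{lem}\label{lem:local}
Let $u_0$ be a primary pulse for $\tau_0\in\cP$. There is a neighbourhood of $u_0$ in $X$ which, for each $\tau$ near $\tau_0$, contains exactly one pulse $u_\tau$. This pulse is analytic in $\tau$, and it is primary when $\tau\in\cP$.
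\end{lem}
\begin{proof}
The Hessian $J_{\tau_0}''(u_0):X\to X^*$ is a compact perturbation of an isomorphism, and it is injective by Theorem~\ref{thm:nondeg}. The analytic implicit function theorem gives $u_\tau$.

Let $\tau\in\cP$, and set
\[
t_\tau\bydef u_\tau(0)/u_\tau^\sharp(0),\qquad\phi_\tau\bydef t_\tau u_\tau^\sharp-u_\tau\in X_0 .
\]
As $\tau\to\tau_0$, we have $u_\tau^\sharp\to u_0^\sharp=u_0$, so $t_\tau\to1$ and $\phi_\tau\to0$. The function $t\mapsto J_\tau(tu_\tau)$ is critical at $t=1$. Since $Q_{u_0}(u_0)<0$, it is concave on a fixed interval around $1$ for all $\tau$ near $\tau_0$. With \eqref{eq:sharp}, this gives
\[
J_\tau(u_\tau+\phi_\tau)=J_\tau(t_\tau u_\tau^\sharp)\le J_\tau(t_\tau u_\tau)\le J_\tau(u_\tau).
\]
On the other hand, $J_\tau''(w)$ is uniformly coercive on $X_0$ for $(\tau,w)$ near $(\tau_0,u_0)$, by Theorem~\ref{thm:nondeg} and continuity. Taylor's formula gives $J_\tau(u_\tau+\phi_\tau)\ge J_\tau(u_\tau)+c\norm{\phi_\tau}_{H^2}^2$. Hence $\phi_\tau=0$, and $\hat u_\tau=t_\tau|\hat u_\tau|\ge0$.
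\end{proof}

\subsection{Global continuation}

\begin{lem}\label{lem:compact}
Let $\tau_n\to\tau$ in $\cP$, and let $u_n$ be primary pulses for $\tau_n$ that are bounded in $H^2$. Then a subsequence converges in $H^2$ to a primary pulse for $\tau$.
\end{lem}
\begin{proof}
Along a subsequence, $u_n\to u$ weakly in $H^2$ and locally uniformly. The limit solves \eqref{ODE}, and $U=\hat u\ge0$. By \eqref{eq:nehari}, $c\le\sum_j\norm{u_n}_\infty^{j-1}$, so $u_n(0)=\norm{u_n}_\infty$ is bounded away from zero. Thus $u$ is a primary pulse.

We claim that the convergence is uniform on $\R$. If not, then along a further subsequence there are $|x_n|\to\infty$ such that $u_n(\cdot+x_n)$ converges, weakly and locally uniformly, to a pulse $w$ for $\tau$. For every $f\in L^2$,
\[
\Big|\int\hat wf\Big|=\lim\Big|\int e^{ikx_n}\hat u_nf\Big|\le\lim\int\hat u_n|f|=\int U|f| .
\]
So the even continuous function $Y\bydef|\hat w|$ satisfies $Y\le U$. By \eqref{CE}, $pY\le\sum_ja_jY^{*j}$. Multiply this by $U$, subtract the equation for $U$ multiplied by $Y$, and integrate:
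\[
0\le\sum_ja_j\int_{\Gamma_j}U(k_0)Y(k_1)\big[Y(k_2)\cdots Y(k_j)-U(k_2)\cdots U(k_j)\big].
\]
The integrands are nonpositive, $U>0$ and $Y\not\equiv0$. It follows that $Y=U$, that is, $w^\sharp=u$. By \eqref{eq:nehari} and \eqref{eq:sharp}, we then have $\int w^{j+1}=\int u^{j+1}$ whenever $a_j>0$. Now \eqref{eq:Quu} gives $Q_w(w)=Q_u(u)<0$.

Choose $\chi_1,\chi_2\in C_c^\infty(\R)$ with $Q_u(\chi_1)<0$ and $Q_w(\chi_2)<0$. For large $n$, the functions $\chi_1$ and $\chi_2(\cdot-x_n)$ have disjoint supports, and $Q_{u_n}$ is negative on both. The Morse index of $u_n$ is then at least two, contrary to Theorem~\ref{thm:nondeg}. This proves the claim.

Uniform convergence and the $L^2$ bound give $u_n\to u$ in $L^{j+1}$ for all $j\ge2$. By \eqref{eq:nehari}, $\norm{u_n}_P\to\norm{u}_P$, so the convergence is strong in $H^2$.
\end{proof}

The starting point of the continuation is supplied by the following result.

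\begin{thm}[\cite{AT,BCT}]\label{thm:BCT}
For $g(u)=u^2$ and $P\le-2$, equation \eqref{ODE} has exactly one even pulse.
\end{thm}

\begin{prop}\label{prop:unique}
For every $\tau\in\cP$, there is exactly one primary pulse.
\end{prop}
\begin{proof}
Let $\tau(s)$, $0\le s\le1$, be a line segment in $\cP$, and take a primary pulse for $\tau(0)$. By Lemma~\ref{lem:local}, it lies on a smooth branch $u_s$ of primary pulses. Two such branches that meet coincide on their common interval of definition. Suppose the branch is defined on $[0,s_*)$ with $s_*\le1$. We show that it extends to $s_*$.

Evaluating $\cH=0$ at $x=0$ gives $G(u_s(0))\le\frac12u_s(0)^2$. Hence $\norm{u_s}_\infty=u_s(0)\le C$ along the segment. Put $A(s)\bydef J_{\tau(s)}(u_s)$. By \eqref{eq:nehari} and Lemma~\ref{lem:positive},
\[
A(s)=\sum_j\Big(\frac12-\frac1{j+1}\Big)a_j(s)\int u_s^{j+1}\ge\frac16\norm{u_s}_{P(s)}^2 .
\]
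Since $u_s$ is a critical point,
\[
|A'(s)|=\Big|\frac{P'(s)}2\int(\partial_xu_s)^2+\sum_j\frac{a_j'(s)}{j+1}\int u_s^{j+1}\Big|\le C\norm{u_s}_{H^2}^2\le CA(s).
\]
Gronwall's inequality bounds $u_s$ in $H^2$. By Lemma~\ref{lem:compact}, $u_{s_n}$ converges to a primary pulse for $\tau(s_*)$ along some sequence $s_n\uparrow s_*$. The local branch through this limit contains $u_{s_n}$ for large $n$, so it extends our branch to $s_*$, and beyond if $s_*<1$.

Continuation along the segment is therefore a bijection between the sets of primary pulses at its endpoints. It remains to count them at one point of $\cP$. For $g(u)=u^2$ and $P=-13/6$, there is the classical explicit pulse \cite{YT}
\[
u(x)=\tfrac{35}{24}\sech^4\big(x/\sqrt{24}\big).
\]
It is primary because $\sech$ has a positive Fourier transform, and it is the only one by Theorem~\ref{thm:BCT}.
\end{proof}

\subsection{Ground states for a pure power}

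\begin{lem}\label{lem:ground}
Let $g(u)=u^m$. The primary pulse $u$ maximizes $\int w^{m+1}/\norm{w}_P^{m+1}$ over $H^2\setminus\{0\}$. The ground states are the functions $\sigma u(\cdot+x_0)$, where $x_0\in\R$, $\sigma=\pm1$ and $\sigma^{m+1}=1$.
\end{lem}
\begin{proof}
Let $S>0$ be the supremum. By \eqref{eq:sharp}, there is a maximizing sequence with $\norm{w_n}_P=1$ and $\hat w_n\ge0$. Then $w_n(0)=\norm{w_n}_\infty\ge c$, so a subsequence has a weak limit $w$ with $\theta\bydef\norm{w}_P^2\in(0,1]$. In the expansion of $\int(w+(w_n-w))^{m+1}$ the mixed terms tend to zero, which gives
\[
S\le S\big(\theta^{(m+1)/2}+(1-\theta)^{(m+1)/2}\big).
\]
Hence $\theta=1$, and $w$ is a maximizer. For any maximizer $w$ with $\norm{w}_P=1$ and $\hat w\ge0$, the function $S^{-1/(m-1)}w$ is a primary pulse. It equals $u$ by Proposition~\ref{prop:unique}.

Every pulse $v$ satisfies $\norm{v}_P^2=\int v^{m+1}\le S\norm{v}_P^{m+1}$ and $J(v)=(\frac12-\frac1{m+1})\norm{v}_P^2$. Therefore $J(v)\ge J(u)$. If equality holds, then $v$ and $v^\sharp$ are maximizers with the same norm as $u$, so $v^\sharp=u$.

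We finish as in \cite{LS}. Write $\hat v=\zeta U$, where $\zeta$ is continuous, $|\zeta|=1$ and $\zeta(-k)=\overline{\zeta(k)}$. Since $\int v^{m+1}=\int u^{m+1}$, formula \eqref{eq:product} gives $\zeta(k_0)\cdots\zeta(k_m)=1$ on $\Gamma_m$. Thus $\sigma\bydef\zeta(0)=\pm1$ satisfies $\sigma^{m+1}=1$. Setting all but three of the variables to zero shows that $\sigma\zeta$ is a continuous character of $\R$. Hence $\zeta(k)=\sigma e^{ikx_0}$ for some $x_0$. Conversely, each such function is a pulse with action $J(u)$.
\end{proof}

\subsection{Proof of transversality and chaos}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence and uniqueness are Proposition~\ref{prop:unique}. Evenness and analyticity follow from Lemmas~\ref{lem:positive} and \ref{lem:local}. The spectral statement and transversality are Theorem~\ref{thm:nondeg}, and the last statement is Lemma~\ref{lem:ground}.
\end{proof}

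\begin{thm}[Devaney \cite{Devaney}, H\"arterich \cite{Harterich}]\label{thm:Devaney}
Suppose a smooth Hamiltonian system in $\R^4$ has an equilibrium with eigenvalues $\pm\alpha\pm i\beta$, where $\alpha,\beta>0$, and a transverse orbit homoclinic to it. Then, for every $n\ge2$, the return map to a local section of this orbit in its energy level has a compact invariant set on which it is conjugate to the full shift on $n$ symbols. If the system is also reversible and the orbit is symmetric, then for every $n\ge2$ there are infinitely many homoclinic orbits making $n$ excursions along it.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{cor:chaos}]
For $|P|<2$, the eigenvalues at the origin are $\pm\frac12\sqrt{2-P}\pm\frac i2\sqrt{2+P}$. The primary pulse is symmetric under $R$ and transverse, so Theorem~\ref{thm:Devaney} applies.
\end{proof}

\section{The spectral gap near the Hamiltonian--Hopf bifurcation}\label{sec:gap}

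In this section, we take $g(u)=u^2$ and prove Theorem~\ref{thm:rate}. We first find the shape of $U$ near its two peaks. We then spread this information over the real line using \eqref{CE}, and insert the resulting bounds into \eqref{eq:squares}.

For $0<P<2$, write $u(x)=\omega^4\tilde u(\omega x)$ with $\omega=\sqrt{P/2}$, and drop the tilde. Equation \eqref{CE} becomes
\begin{equation}\label{eq:scaled}
pU=U*U,\qquad p(k)=(k^2-1)^2+\eps^2,\qquad\eps\bydef\sqrt{4-P^2}/P .
\end{equation}
Lemmas~\ref{lem:squares} and \ref{lem:ground} hold in these variables. The gap $\lambda$ is divided by $\omega^4\to1$, and $\eps/\sqrt{2-P}\to1$. We must therefore show that $\eps\log\lambda\to-\pi$ as $\eps\to0$. From here on, $\eps$ is small and constants do not depend on it.

\subsection{The envelope limit}
Define
\[
q(Y)\bydef\int(1+4\kappa^2)|Y|^2d\kappa,\qquad I(Y)\bydef\norm{Y*Y}_2^2,\qquad V(\kappa)\bydef\frac3{\sqrt{19}}\sech(\pi\kappa),\qquad\gamma\bydef\frac{38}9 .
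\]
The function $V$ is the Fourier transform of $z(x)=\frac3{\sqrt{19}}\sech(x/2)$, which solves $-4z''+z=\gamma z^3$. Hence $q_0\bydef q(V)=\gamma I(V)$. The next statement is the Fourier form of the sharp embedding $H^1(\R;\mathbb C)\subset L^4$ \cite{Nagy}, together with the compactness of its optimizing sequences up to translation and phase \cite{Lions}.

\begin{thm}[\cite{Nagy,Lions}]\label{thm:Sobolev}
We have $\gamma I(Y)\le q(Y)^2/q_0$ for all $Y$. If $q(Y_n)\to q_0$ and $\gamma I(Y_n)\to q_0$, then $q\big(Y_n-e^{i(\theta_n+\kappa x_n)}V\big)\to0$ for suitable $\theta_n,x_n\in\R$.
\end{thm}

\begin{lem}\label{lem:envelope}
As $\eps\to0$, the function $\kappa\mapsto U(1+\eps\kappa)$ converges to $V$ in $L^2_{\rm loc}(\R)$. Moreover, $\norm{U}_1\le C\eps$ and $\norm{U}_\infty\le C/\eps$.
\end{lem}
\begin{proof}
For even $Y\ge0$, put $E(Y)=\int pY^2$ and $T(Y)=\int(Y*Y)Y$. Let $N\bydef E(U)=T(U)$. By Lemma~\ref{lem:ground}, $N\le E(Y)^3/T(Y)^2$ whenever $T(Y)>0$. With $B=V*V$, take
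\[
Y(k)=\sum_\pm V\Big(\frac{k\mp1}\eps\Big)+2\eps B\Big(\frac k\eps\Big)+\frac\eps9\sum_\pm B\Big(\frac{k\mp2}\eps\Big).
\]
Then $E(Y)=\big(2q_0+(4+\frac29)I(V)+o(1)\big)\eps^3=(3q_0+o(1))\eps^3$. In $T(Y)$, keep only the terms whose three centres are a permutation of $(1,-1,0)$ or of $\pm(1,1,-2)$. This gives $T(Y)\ge(12+\frac23)I(V)\eps^3=3q_0\eps^3$. Therefore
\begin{equation}\label{eq:Nupper}
N\le(3q_0+o(1))\eps^3 .
\end{equation}
Since $\int p^{-1}\le C/\eps$ and $p\ge\eps^2$, we obtain $\norm{U}_1\le C\eps$ and $\norm{U}_2^2\le C\eps$. By \eqref{eq:scaled}, $\norm{U}_\infty\le\eps^{-2}\norm{U}_2^2\le C/\eps$.

Let $\eta=\eps^{1/4}$. Split $U=U_0+U_1$, where $U_0$ is the restriction of $U$ to $\{||k|-1|<\eta\}$. For small $\eps$, the supports give $T(U_0)=0$. Since $p\ge\eta^2$ on the support of $U_1$, every trilinear term with at least two factors $U_1$ is at most
\[
\norm{U}_1\norm{U_1}_2^2\le C\eps N/\eta^2=o(N).
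\]
Put $\Theta=\int(U_0*U_0)U_1$. Testing \eqref{eq:scaled} with $U_0$ and with $U_1$ gives
\[
E(U_0)=2\Theta+o(N),\qquad E(U_1)=\Theta+o(N).
\]
These add up to $N$, so $\Theta=(\frac13+o(1))N$. By the Cauchy--Schwarz inequality, $\Theta^2\le E(U_1)\int(U_0*U_0)^2/p$. Hence
\begin{equation}\label{eq:split}
E(U_0)=\big(\tfrac23+o(1)\big)N,\qquad\big(\tfrac13+o(1)\big)N\le\int\frac{(U_0*U_0)^2}p .
\end{equation}

Let $V_\eps(\kappa)=U(1+\eps\kappa)$ for $|\kappa|<\eta/\eps$, and $V_\eps=0$ elsewhere. Since $p(1+\eps\kappa)=\eps^2(1+\kappa^2(2+\eps\kappa)^2)$, we have $E(U_0)=(2+o(1))\eps^3q(V_\eps)$. The function $U_0*U_0$ consists of three pieces, supported within $2\eta$ of $0$ and of $\pm2$. On the central piece $p=1+o(1)$, and its squared $L^2$ norm is $4\eps^3I(V_\eps)$ by Plancherel's theorem. On each outer piece $p=9+o(1)$, and the squared norm is $\eps^3I(V_\eps)$. The last integral in \eqref{eq:split} is thus $(\gamma+o(1))\eps^3I(V_\eps)$.

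Set $\nu=N/(3\eps^3)>0$. Then \eqref{eq:split} and Theorem~\ref{thm:Sobolev} give
\[
q(V_\eps)=(1+o(1))\nu,\qquad\nu\le(1+o(1))\gamma I(V_\eps)\le(1+o(1))\nu^2/q_0 .
\]
Together with \eqref{eq:Nupper}, this shows that $\nu$, $q(V_\eps)$ and $\gamma I(V_\eps)$ all tend to $q_0$. We apply the second part of Theorem~\ref{thm:Sobolev} and take absolute values. As $V_\eps\ge0$, we obtain $V_\eps\to V$ in $L^2$.
\end{proof}

\subsection{Exponential bounds for the Fourier transform}
Let $d(k)$ denote the distance from $k$ to $\Z$. It is even and satisfies $d(k+l)\le d(k)+d(l)$.

\subsubsection{The upper bound}

\begin{lem}\label{lem:upper}
For $0<\rho<\pi$, there is an $n$ such that the $L^1$ and $L^\infty$ norms of $Ue^{\rho d/\eps}$ are at most $\eps^{-n}$ for small $\eps$.
\end{lem}
\begin{proof}
Choose $K>2\int Ve^{\rho|\kappa|}d\kappa$ such that $\norm{U}_1<K\eps$ for small $\eps$. We claim that $\int Ue^{\rho d/\eps}\le K\eps$ for small $\eps$. Otherwise, by continuity in the exponent, along a sequence $\eps\to0$ there are $\rho_\eps\in(0,\rho)$ such that $Y=Ue^{\rho_\eps d/\eps}$ has integral exactly $K\eps$. Subadditivity of $d$ gives $pY\le Y*Y$.

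Let $Z=\{||k|-1|<\frac14\}$. Outside $Z$ we have $p\ge\frac1{16}$, and no sum of two points of $Z$ lies in $Z$. Hence
\[
\int_{\R\setminus Z}Y\le16K^2\eps^2,\qquad\int_ZpY\le2\int_\R Y\int_{\R\setminus Z}Y\le32K^3\eps^3 .
\]
For any $r>0$, we have $p\ge r^2\eps^2$ where $||k|-1|\ge r\eps$. Splitting the integral of $Y$ accordingly,
\[
K\le2\int_{-r}^rU(1+\eps\kappa)e^{\rho|\kappa|}d\kappa+\frac{32K^3}{r^2}+16K^2\eps .
\]
Let $\eps\to0$, using Lemma~\ref{lem:envelope}, and then $r\to\infty$. This contradicts the choice of $K$ and proves the claim, for every $\rho<\pi$.

Now let $Y=Ue^{\rho d/\eps}$. Choose an integer $l\ge1$ so large that $s=(1-2^{-l})^{-1}$ satisfies $s\rho<\pi$. Then $\int Y^s\le\norm{U}_\infty^{s-1}\int Ue^{s\rho d/\eps}$ is bounded by a power of $1/\eps$. We have $Y\le\eps^{-2}Y*Y$, and Young's inequality gives $\norm{Y*Y}_{\tilde s}\le\norm{Y}_s^2$ when $1-1/\tilde s=2(1-1/s)$. After $l$ such steps, $\norm{Y}_\infty$ is bounded by a power of $1/\eps$.
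\end{proof}

\subsubsection{The lower bound}

\begin{lem}\label{lem:lower}
For $\rho>\pi$ and small $\eps$, we have $U(k)\ge c\,\eps^2e^{-\rho d(k)/\eps}$ for $|k|\le\frac32$.
\end{lem}
\begin{proof}
Let $M(\kappa)=\min\{U(1+\eps\kappa),U(1-\eps\kappa)\}$ for $\kappa\ge0$, and $M(\kappa)=0$ for $\kappa<0$. For $0\le\kappa\le1/\eps$, we have $p(\eps\kappa)\le2$ and $p(1\pm\eps\kappa)\le\eps^2(1+9\kappa^2)$. Keeping part of the integral in \eqref{eq:scaled} and using the evenness of $U$,
\begin{align*}
2U(\eps\kappa)&\ge\eps\int_0^\kappa U(1+\eps t)\,U(-1+\eps(\kappa-t))\,dt\ge\eps M^{*2}(\kappa),\\
\eps^2(1+9\kappa^2)\,U(1\pm\eps\kappa)&\ge\eps\int_0^\kappa U(1\pm\eps t)\,U(\eps(\kappa-t))\,dt\ge\tfrac12\eps^2M^{*3}(\kappa).
\end{align*}
It follows that
\begin{equation}\label{eq:cubic}
20\kappa^2M(\kappa)\ge M^{*3}(\kappa),\qquad1\le\kappa\le1/\eps .
\end{equation}

Fix $r\ge1$ with $e^{(\rho-\pi)r}\ge26\cdot200$. By Lemma~\ref{lem:envelope}, $M^{*3}$ converges uniformly on $[0,4r]$ to $(V\mathbf 1_{[0,\infty)})^{*3}$. This limit is at least $\frac4{27}\kappa^2e^{-\pi\kappa}$, because $V(\kappa)\ge\frac23e^{-\pi\kappa}$ for $\kappa\ge0$. For small $\eps$, \eqref{eq:cubic} then gives $M(\kappa)\ge e^{-\pi\kappa}/200$ on $[1,4r]$. In particular,
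\begin{equation}\label{eq:induction}
M(\kappa)\ge26e^{-\rho\kappa}
\end{equation}
on $[r,4r]$. Suppose \eqref{eq:induction} holds on $[r,\kappa_1]$ with $\kappa_1\ge4r$, and let $\kappa_1\le\kappa\le\min\{\kappa_1+2r,1/\eps\}$. In $M^{*3}(\kappa)$, keep the region where all three arguments are at least $r$. There, each is at most $\kappa_1$, so
\[
M^{*3}(\kappa)\ge26^3\,\frac{(\kappa-3r)^2}2\,e^{-\rho\kappa}\ge\frac{26^3}{32}\kappa^2e^{-\rho\kappa}\ge20\kappa^2\cdot26e^{-\rho\kappa}.
\]
By \eqref{eq:cubic} and induction, \eqref{eq:induction} holds on $[r,1/\eps]$. Hence $M(\kappa)\ge e^{-\rho\kappa}/200$ on $[1,1/\eps]$.

We use \eqref{eq:scaled} twice more, noting that $p\le3$ on $[0,\frac32]$. For $0\le k\le\frac34$, and then for $|s|\le\frac12$,
\begin{align*}
3U(k)&\ge\eps\int_1^2U(1-\eps t)\,U(1-k-\eps t)\,dt\ge c\,\eps e^{-\rho k/\eps},\\
3U(1+s)&\ge\eps\int_1^2U(1+\eps t)\,U(s-\eps t)\,dt\ge c\,\eps^2e^{-\rho|s|/\eps}.
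\end{align*}
As $U$ is even, the lemma follows.
\end{proof}

\subsection{Proof of the exponential rate}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
For odd $\psi$ with $\hat\psi=iUh$, Lemma~\ref{lem:squares} reads
\begin{equation}\label{eq:three}
Q(\psi)=\frac{2\pi}3\int_{\Gamma_2}\big(h(k_0)+h(k_1)+h(k_2)\big)^2U(k_0)U(k_1)U(k_2).
\end{equation}
Since $Lu'=0$, we also have $Q(\psi-bu')=Q(\psi)$ for every $b\in\R$.

\smallskip
\emph{Upper bound.} Let $0<\rho<\pi$, and let $h(k)$ be the integer nearest to $k$. The corresponding $\psi$ lies in $H^2$, as $U$ decays rapidly. On $\Gamma_2$, the integer $\sum h(k_i)=\sum(h(k_i)-k_i)$ has absolute value at most $\sum d(k_i)\le\frac32$. So either it vanishes, or it equals $\pm1$ and $\sum d(k_i)\ge1$. By Lemma~\ref{lem:upper},
\[
Q(\psi)\le C\eps^{-3n}e^{-\rho/\eps}.
\]
By Lemma~\ref{lem:lower}, for every $b\in\R$,
\[
\norm{\psi-bu'}_2^2\ge c\,\eps^4\int_{1-\eps}^{1+\eps}(1-bk)^2dk\ge c\,\eps^7 .
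\]
Choosing $b$ so that $\psi-bu'$ is orthogonal to $u'$ gives $\lambda\le C\eps^{-3n-7}e^{-\rho/\eps}$. Letting $\rho\uparrow\pi$, we find $\limsup\eps\log\lambda\le-\pi$.

\smallskip
\emph{Lower bound.} Let $\rho>\pi$ and $0<\delta<\frac12$, and let $\psi\in H^2$ be odd and orthogonal to $u'$. On the triangle $\Delta=\{0<l<k<1+\delta\}$, define
\[
D(k,l)\bydef h(k)-h(l)-h(k-l).
\]
There, $d(k)+d(l)+d(k-l)\le|1-k|+k\le1+2\delta$. Restricting \eqref{eq:three} to the triples $(k,-l,l-k)$ with $(k,l)\in\Delta$ and using Lemma~\ref{lem:lower}, we obtain
\begin{equation}\label{eq:D}
\norm{D}_{L^2(\Delta)}^2\le C\eps^{-6}e^{\rho(1+2\delta)/\eps}\,Q(\psi).
\end{equation}
This forces $h$ to be nearly linear. Indeed, let $F(k)=\int_0^kh$ and
\[
f(k)\bydef\int_0^kD(k,l)\,dl=kh(k)-2F(k).
\]
Then $(F/k^2)'=f/k^3$. With $b=2F(1)$, this gives
\[
h(k)-bk=\frac{f(k)}k+2k\int_1^k\frac{f(t)}{t^3}\,dt,
\qquad\text{so}\qquad
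\int_{1-\delta}^{1+\delta}(h(k)-bk)^2dk\le C\norm{D}_{L^2(\Delta)}^2 .
\]
Put $\chi=\psi-bu'$ and $Z_\delta=\{||k|-1|<\delta\}$. Since $\hat\chi=iU(h-bk)$ and $\norm{U}_\infty\le C/\eps$, estimate \eqref{eq:D} yields
\[
\int_{Z_\delta}|\hat\chi|^2\le C\eps^{-8}e^{\rho(1+2\delta)/\eps}\,Q(\psi).
\]
Outside $Z_\delta$ we have $p\ge\delta^2$. For small $\eps$ we also have $2\norm{u}_\infty=2\norm{U}_1\le\delta^2/2$. Therefore
\[
Q(\psi)=Q(\chi)\ge2\pi\int\Big(p-\frac{\delta^2}2\Big)|\hat\chi|^2\ge\frac{\delta^2}2\norm{\chi}_2^2-2\pi\delta^2\int_{Z_\delta}|\hat\chi|^2 .
\]
Orthogonality gives $\norm{\chi}_2\ge\norm{\psi}_2$, so the last two estimates imply $\lambda\ge c\,\eps^8e^{-\rho(1+2\delta)/\eps}$, with $c$ depending on $\rho$ and $\delta$. Letting $\rho\downarrow\pi$ and $\delta\downarrow0$, we conclude that $\liminf\eps\log\lambda\ge-\pi$.
\end{proof}

\section{Future work}\label{sec:future}

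Theorem~\ref{thm:main} verifies, at every admissible speed, the spectral hypotheses used in the stability theory of the fifth-order KdV equation. Orbital stability of the primary wave also depends on the sign of the derivative of its squared $L^2$ norm with respect to the speed. We have not determined that sign.

Theorem~\ref{thm:rate} identifies the exponent of the gap but not its algebraic prefactor. Versions of Lemmas~\ref{lem:upper} and \ref{lem:lower} at the endpoint $\rho=\pi$ might give the prefactor, and with it a proof that the associated Stokes constant is nonzero.

Finally, Theorem~\ref{thm:half} does not use the signs of the coefficients of $g$, while Lemma~\ref{lem:squares} and the continuation argument do. It would be useful to have a substitute for \eqref{eq:squares} when terms of both signs compete, as in the Swift--Hohenberg equation.

\end{document}
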